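\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Do}{\mathbf{D}_0}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\hr}{\hat\rho}
\newcommand{\hT}{\hat\theta}
\newcommand{\hu}{\hat u}
\newcommand{\hp}{\hat\pi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

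\title{A short proof of the global low Mach number limit\\ around a planar diffusion wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ju, Li and Meng proved that well-prepared solutions of the Navier--Stokes--Fourier equations on $\R\times\mathbb T^2$ converge to a planar diffusion wave, globally in time and with the optimal decay rate, as the Mach number tends to zero. We give a short proof of their theorem. Two explicit corrections of the unknowns reduce the problem to one unweighted $L^2$ estimate for the anti-derivatives and an energy estimate for one linear operator. The proof also gives more: the non-zero modes of the data need only be polynomially small in the Mach number, rather than exponentially small, and they decay exponentially from the initial time on.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

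Consider a viscous, heat-conducting ideal gas in $\Omega=\R\times\mathbb T^2$, where $\mathbb T=\R/\mathbb Z$. With the gas constant and the specific heat normalized to one, its motion at Mach number $\e$ is governed by
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\p_t\rho^\e+\dv(\rho^\e\mathbf u^\e)=0,\\
&\p_t(\rho^\e\mathbf u^\e)+\dv(\rho^\e\mathbf u^\e\otimes\mathbf u^\e)+\e^{-2}\nabla p^\e=\dv\bS(\mathbf u^\e),\\
&\p_tE^\e+\dv\big((E^\e+p^\e)\mathbf u^\e\big)=\kappa\Delta\theta^\e+\e^2\dv\big(\bS(\mathbf u^\e)\mathbf u^\e\big).
\end{aligned}\right.
\end{equation}
Here $p^\e=\rho^\e\theta^\e$, $E^\e=\rho^\e(\theta^\e+\frac12|\e\mathbf u^\e|^2)$ and $\bS(u)=\mu(\nabla u+\nabla u^t)+\lambda\dv u\,\mathbb I$. The constants $\mu$, $2\mu+3\lambda$ and $\kappa$ are positive. As $x_1\to\pm\infty$, the solution tends to $(\rho_\pm,0,\theta_\pm)$, where
\[
\rho_\pm\theta_\pm=1,\qquad \delta:=|\rho_+-\rho_-|+|\theta_+-\theta_-|>0 .
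\]
In the formal limit $\e\to0$ one has $\rho\theta=1$ and $\dv(2\mathbf u-\kappa\nabla\theta)=0$.

The rigorous study of such limits goes back to Klainerman and Majda \cite{KM}. M\'etivier and Schochet \cite{MS} treated the non-isentropic Euler equations, and Alazard \cite{Al} the full Navier--Stokes system with large temperature variations, both locally in time. Huang, Wang and Wang \cite{HWW} obtained a global-in-time limit in one dimension, near the diffusion wave recalled below. Ju, Li and Meng \cite{JLM} extended this to $\Omega$ and to perturbations with non-zero mass.

At a fixed Mach number, the same wave is known as the viscous contact wave. Its stability on the line was proved by Huang, Matsumura and Xin \cite{HMX} and by Huang, Xin and Yang \cite{HXY}; see Liu, Wang and Xu \cite{LWX} for optimal rates. Duan, Huang, Li and Xu \cite{DHLX} proved stability on $\Omega$, and \cite{JLM} builds on their method. More recently, Li and Liu \cite{LL1} allowed large one-dimensional perturbations, while Huang, Li, Wu and Xu \cite{HLWX} and Li and Liu \cite{LL2} allowed perturbations in $\R^3$. These stability theorems do not address uniformity in the Mach number, and we use none of them.

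The diffusion wave is the planar solution of the limit system given by
\[
\hr=\varrho\Big(\frac{x_1}{\sqrt{1+t}}\Big),\qquad \hT=\frac1{\hr},\qquad \hat{\mathbf u}=\frac\kappa2\nabla_x\hT,
\qquad\text{where}\quad \kappa(\log\varrho)''+\xi\varrho'=0,\quad \varrho(\pm\infty)=\rho_\pm .
\]
The function $\varrho(\xi)$ exists and is unique \cite{DP}. The equation is linear in $(\log\varrho)'$, so $\varrho$ is monotone and, for small $\delta$,
\begin{equation}\label{gauss}
|\varrho^{(j)}(\xi)|\le C_j\delta e^{-c\xi^2}\quad(j\ge1),\qquad |\varrho(\xi)-\rho_\pm|\le C\delta e^{-c\xi^2}\quad(\pm\xi\ge0).
\end{equation}
As in \cite{JLM}, solutions are compared with $(\bar\rho,\bar{\mathbf u},\bar\theta)=(\hr,\hat{\mathbf u},\hT-\frac12|\e\hat{\mathbf u}|^2)$.

Our purpose is to give a short proof of the main result of \cite{JLM}, the global-in-time Theorem~2.1 and its Corollary~2.2, in a stronger form. The separate local-in-time result of \cite{JLM} for ill-prepared data is not considered. Section~\ref{sec2} contains the ansatz, the statements and the plan of the proof, and Section~\ref{sec3} contains the estimates. Apart from \eqref{gauss}, the proof uses only local existence and standard calculus inequalities.

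\subsection*{Notation}
\begin{itemize}
\item We work in the variables
\[
y=\frac x\e,\qquad s=\frac{1+t}{\e^2}\ge s_0:=\e^{-2},\qquad (\rho,u,\theta)=(\rho^\e,\e\mathbf u^\e,\theta^\e).
\]
Then $(\rho,u,\theta)$ solves \eqref{NSF} with $\e=1$ on $\Omega_\e=\R\times(\mathbb T/\e)^2$. From now on $\nabla$ and $\p_j$ act in $y$. We write $L=\mu\Delta+(\mu+\lambda)\nabla\dv$ and $\nu=2\mu+\lambda$.

\item We set $\ip fg=\e^2\int_{\Omega_\e}f\cdot g\,dy$. The norms $\|\cdot\|$ and $\|\cdot\|_{H^j}$ are built from this product. For a function of $y_1$ alone they are the usual norms on the line. Norms labelled with $\Omega$ or $\R$ are taken in $x$, so that
\begin{equation}\label{scale}
\|\nabla^jf\|=\e^{j-1/2}\|\nabla_x^jf\|_{L^2(\Omega)}.
\end{equation}

\item The zero mode $\mathring f=\Do f$ is the mean of $f$ over the torus, and $f_{\neq}=f-\mathring f$. For a transverse translation $h$ we put $f^h=f(\cdot+h)$ and $[f]=f^h-f$. Both $f_{\neq}$ and $[f]$ have vanishing zero mode, and
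\begin{equation}\label{poinc}
\e\|g\|\le C\|\nabla g\|\quad\text{if }\mathring g=0,\qquad\qquad
\|f_{\neq}\|^2=\tfrac12\operatorname{mean}_h\|[f]\|^2 .
\end{equation}

\item The constants $c,C>0$ depend only on $\mu,\lambda,\kappa,\theta_-$, and $A\approx B$ means $cB\le A\le CB$. The inhomogeneous Sobolev inequalities on $\Omega_\e$, and Moser's inequality $\|\nabla^j(fg)\|\le C(\|f\|_\infty\|\nabla^jg\|+\|g\|_\infty\|\nabla^jf\|)$ together with its version for compositions, hold uniformly for $\e\le1$.
\end{itemize}

\section{The ansatz and the main results}\label{sec2}

\subsection{The excess mass and the diffusion waves}

In the new variables the wave is $\hr=\varrho(y_1/\sqrt s)$, $\hT=1/\hr$, $\hu=\frac\kappa2\nabla\hT$. It satisfies
\begin{equation}\label{wave}
\p_s\hr+\dv(\hr\hu)=0,\qquad \hr(\p_s\hu+\hu\cdot\nabla\hu)+\nabla\hp=L\hu,\qquad
\hp:=\nu\p_1\hu_1-\hr\hu_1^2+\tfrac\kappa2\p_s\log\hr .
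\end{equation}
By \eqref{gauss}, $\p_1\hT$ and $\hu$ have the form $s^{-1/2}g(y_1/\sqrt s)$, while $\p_s\hT$ and $\hp$ have the form $s^{-1}g(y_1/\sqrt s)$. In each case $g$ and its derivatives are $O(\delta e^{-c\xi^2})$. All bounds on the wave used below are read off from these forms.

Let $U=(\rho,\rho u,E)\in\R^5$ be the conserved variables. For $(\bar\rho,\bar{\mathbf u},\bar\theta)$ they equal $\bar U=(\hr,\hr\hu,1)$. Following \cite{Liu,HXY,JLM}, we let a shift and four heat kernels carry the excess mass. Put
\[
G(y_1,s)=(4\pi s)^{-1/2}e^{-y_1^2/(4s)},\qquad c_\pm=\pm\sqrt{2\theta_\pm},\qquad r_\pm=(1,c_\pm,0,0,c_\pm^2),
\]
and define
\begin{equation}\label{ansatz}
\tilde U=\bar U(y_1-a,s)+\sum_\pm a_\pm G(y_1-c_\pm s,s)\,r_\pm+G(y_1,s)\,(0,0,a_2,a_3,0).
\end{equation}
The five constants are fixed by the condition $\int(\mathring U-\tilde U)(y_1,s_0)\,dy_1=0$. The shift carries the mass $a(\rho_--\rho_+,0,0,0,0)$. Hence the constants are uniquely determined, and
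\begin{equation}\label{coef}
\delta|a|+|a_\pm|+|a_2|+|a_3|\le C\e^{-1}\big\|(U-\bar U)|_{t=0}\big\|_{L^1(\Omega)} .
\end{equation}
This is the ansatz of \cite{JLM}, where the shift is then normalized to zero. We denote by $(\tilde\rho,\tilde u,\tilde\theta)$ the state with conserved variables $\tilde U$.

\subsection{Main results}

We measure the perturbation and its non-zero modes by
\[
\mathcal W=(\rho^\e-\bar\rho,\ \e\mathbf u^\e-\e\bar{\mathbf u},\ \theta^\e-\bar\theta),\qquad
n(t)=\|(\rho^\e_{\neq},\e\mathbf u^\e_{\neq},\theta^\e_{\neq})(t)\|_{H^1(\Omega)} .
\]

\begin{Thm}[Uniform estimates]\label{main}
There are $\eta_0,\delta_0,\e_0>0$ with the following property. Let $0<\eta\le\eta_0$, $\delta\le\delta_0$ and $\e\le\e_0$. Suppose that at $t=0$
\begin{gather}
\Big\|\int_{-\infty}^{x_1}(\mathring U-\tilde U)\,dx_1\Big\|_{L^2(\R)}^2
+\|(\rho-\tilde\rho,u-\tilde u,\theta-\tilde\theta)\|_{H^3(\Omega)}^2
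+\|U-\bar U\|_{L^1(\Omega)}^2\le\eta\e^3,\label{H1}\\
n(0)\le\e^{24}.\label{H2}
\end{gather}
Then \eqref{NSF} has a unique global solution in the $H^3$ class of Proposition~\ref{local}. For all $t\ge0$,
\begin{equation}\label{decay}
\left\{\begin{aligned}
&\|\mathcal W\|_{L^2(\Omega)}^2\le C\e^3(\sqrt\eta+\delta)(1+t)^{-1/2},\\
&\|\nabla_x\mathcal W\|_{L^2(\Omega)}^2\le C\e^3(\sqrt\eta+\delta)(1+t)^{-3/2},\\
&\|\nabla_x^2\mathcal W\|_{L^2(\Omega)}^2\le C\e(\sqrt\eta+\delta)(1+t)^{-3/2},
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{nz}
n(t)^2\le C\e^{-2}e^{-ct}\,n(0)^2 .
\end{equation}
\end{Thm}

\begin{Cor}[Low Mach number limit]\label{cor}
For all $t\ge0$, the solution of Theorem~\ref{main} satisfies
\[
\|(\rho^\e-\bar\rho,\theta^\e-\bar\theta)\|_{L^\infty(\Omega)}+\e\|\mathbf u^\e-\bar{\mathbf u}\|_{L^\infty(\Omega)}
\le C\e^{3/2}(\sqrt\eta+\delta)^{1/2}(1+t)^{-1/2}.
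\]
\end{Cor}

\begin{Rem}
Theorem~\ref{main} contains \cite[Theorem~2.1]{JLM}. That theorem assumes \eqref{H1} with the $H^3$ norm in the first term, and $n(0)^2\le Ce^{-c_0\e^{-2}}$, which implies \eqref{H2} for small $\e$. Its conclusions are \eqref{decay} and
\[
n(t)^2\le C\e^{-2}e^{-\frac c2t-c_0\e^{-2}}\quad(t\ge t_*),\qquad
n(t)^2\le C\e^{-2N-2}(1+t)^{-\frac N2}e^{-c_0\e^{-2}}\quad(t<t_*,\ N\ge1),
\]
where $1+t_*$ is a constant multiple of $\e^{-2}$. Both bounds follow from \eqref{nz}, because $(1+t_*)^{1/2}\le\e^{-2}$ for small $\e$. They follow with the same $c_0$ as in the hypothesis, whereas the proof of \cite[Lemma~3.9]{JLM} lets $c_0$ decrease. The exponent $24$ is not optimized.
\end{Rem}

\subsection{Difficulties and strategy}

\begin{itemize}
\item \emph{The residual of the wave.}
In the equations for the anti-derivatives, the residual is too large by a factor $\e^{-1/2}$. In \cite{JLM} it is absorbed by a weighted dissipation for the diagonalized system. We cancel it by subtracting one explicit function. What remains is the unweighted energy of \cite{HMX,HXY}, in the Eulerian variables of \cite{DHLX}. We need it only once, without derivatives.

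\item \emph{The slowly decaying coupling.}
The perturbation equations contain the term $(u_1-\hu_1)\p_1\hT$, whose coefficient decays only like $s^{-1/2}$. We remove it by passing to a good unknown in the sense of Alinhac \cite{A89}, which here is the linearized change to the mass coordinate. All derivatives are then estimated together, directly in three dimensions, by Lemma~\ref{lin}. The cross term in that lemma is the classical one of \cite{MN,Ka}, and the decay is extracted in the manner of Schonbek \cite{Sc}. These two corrections replace the diagonalization, the two weighted estimates and the hierarchy of differentiated anti-derivatives in \cite{JLM}.

\item \emph{The non-zero modes.}
We apply the same lemma to the difference between the solution and a transverse translate of it. A direct Gr\"onwall argument would lose an exponential factor in $\e$. To avoid this we use Alazard's velocity $u-\frac\kappa2\nabla\theta$ and give the undifferentiated temperature a smaller weight \cite{Al}. One term is left, the product of the temperature with the planar acceleration. It is controlled by a multiplier identity of Morawetz type \cite{Mo} and a ghost weight \cite{A01}. Related separations of the acoustic and entropy variables, and space-time bounds for this acceleration, appear in \cite{HLWX,LL2}.
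\end{itemize}

\section{Proof of the uniform estimates}\label{sec3}

\subsection{Perturbation equations}

Define $w=(\phi,\psi,\zeta)$ and $q$ by
\[
\rho=\hr e^{\phi},\qquad u=\hu+\psi,\qquad\theta=\hT e^{\zeta},\qquad q=\phi+\zeta=\log p .
\]
With $\mathrm D_s=\p_s+u\cdot\nabla$, the equations read
\begin{equation}\label{prim}
\mathrm D_s\log\rho+\dv u=0,\qquad \mathrm D_su+\theta\nabla q=\rho^{-1}Lu,\qquad
\mathrm D_s\log\theta+\dv u=e^{-q}\big(\kappa\Delta\theta+\bS(u):\nabla u\big).
\end{equation}
Regarding $u$ as a given coefficient, we introduce the linear operator
\[
\cL w=\Big(\p_s\phi+u\cdot\nabla\phi+\dv\psi,\ \ \p_s\psi+\hT\nabla(\phi+\zeta)-\hT L\psi,\ \ \p_s\zeta+\dv\psi-\kappa\dv(\hT\nabla\zeta)\Big).
\]
Subtracting \eqref{wave} from \eqref{prim} and using $2\dv\hu=\kappa\Delta\hT$, we obtain
\begin{equation}\label{pert}
\cL w=\big(\hr\psi_1\p_1\hT,\ \ \hT\nabla\hp+N_2,\ \ -\hr\psi_1\p_1\hT+N_3\big),
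\end{equation}
where
\begin{align*}
N_2&=-u\cdot\nabla\psi-\psi\cdot\nabla\hu-\hT(e^\zeta-1)\nabla q+\hT(e^{-\phi}-1)Lu,\\
N_3&=-u\cdot\nabla\zeta+\kappa(e^{-\phi}-1)\big(\Delta\hT+\dv(\hT\nabla\zeta)\big)
+\kappa e^{-\phi}(\nabla\hT+\hT\nabla\zeta)\cdot\nabla\zeta+e^{-q}\,\bS(u):\nabla u .
\end{align*}

\subsection{Local existence and the a priori estimates}

We use the classical local theory \cite{MN,Ka}, whose proof is unaffected by the periodic directions and the smooth background.

\begin{Prop}[Local existence]\label{local}
Let $s_1\ge s_0$ and $w(s_1)\in H^3$. Then there is a unique solution on an interval $[s_1,T]$ with $w\in C([s_1,T];H^3)$ and $(\psi,\zeta)\in L^2(s_1,T;H^4)$. The length $T-s_1$ is bounded below in terms of $\e$ and $\|w(s_1)\|_{H^3}$.
\end{Prop}

Set
\[
m=(\sqrt\eta+\delta)^{1/2}\sqrt\e,\qquad \beta=(\sqrt\eta+\delta)^{1/2}+\e .
\]
The number $\beta$ is as small as we wish. The following relations are used throughout:
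\[
(\sqrt\eta+\delta)\sqrt\e\le\beta m,\qquad m\le\beta\sqrt\e,\qquad\delta\le\beta,\qquad s^{-1/2}\le\e\le\beta .
\]
By \eqref{ansatz}, \eqref{coef} and \eqref{H1},
\begin{equation}\label{tildeU}
\delta|a|+|a_\pm|+|a_2|+|a_3|\le C\beta m,\qquad \|\p_1^j(\tilde U-\bar U)\|\le C\beta m s^{-1/4-j/2}\quad(0\le j\le3).
\end{equation}
Since $H^3(\Omega)$ is an algebra and $\|\bar\theta-\hT\|_{H^3(\Omega)}\le C\delta\e^2$, it follows from \eqref{H1} that $\|w(s_0)\|_{H^3(\Omega)}\le C\beta m\e$. Moreover $n(0)\le\min\{\sqrt\eta\,\e^{3/2},\e^{24}\}$. Using \eqref{scale} for the first bound and the geometric mean for the second, we get
\begin{equation}\label{init}
s_0^{1/4}\|w(s_0)\|+s_0^{3/4}\|\nabla w(s_0)\|_{H^2}\le C\beta m,\qquad n(0)\le m\e^{12}.
\end{equation}

Suppose that $w$ is bounded and $|\nabla(\rho,\theta)|\le C\e$, as is the case at $s=s_0$ by Sobolev's inequality on $\Omega$. Then $|\nabla[\phi]|+\e|[\phi]|\approx|\nabla[\rho]|+\e|[\rho]|$, and likewise for $\zeta$ and $\theta$. So \eqref{scale} and \eqref{poinc} give
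\begin{equation}\label{equiv}
\|\nabla w_{\neq}\|\approx\e^{1/2}n,\qquad\|w_{\neq}\|_{H^1}\le C\e^{-1/2}n .
\end{equation}

Our a priori assumption is that, on $[s_0,T]$,
\begin{equation}\label{A}
\mathcal N(s):=s^{1/4}\|w\|+s^{3/4}\|\nabla w\|_{H^2}+s^5\|w_{\neq}\|_{H^1}\le m .
\end{equation}
We record its consequences. By the Gagliardo--Nirenberg inequality,
\[
\|w_{\neq}\|_{W^{1,\infty}}+\|\nabla^2w_{\neq}\|_{L^3(\Omega_\e)}\le C\e^{-1}\|w_{\neq}\|_{H^1}^{1/4}\|w_{\neq}\|_{H^3}^{3/4}\le Cms^{\frac12-\frac54-\frac9{16}} .
\]
The factor $\e^{-1}$ comes from the normalization of our norms. Since $H^1\subset L^6$, we have for every $g$
\begin{equation}\label{Anz}
\|w_{\neq}\|_{W^{1,\infty}}\le Cms^{-5/4},\qquad\|g\nabla^2w_{\neq}\|\le Cms^{-5/4}\|g\|_{H^1}.
\end{equation}
Applying $\|f\|_\infty^2\le\|f\|\|\p_1f\|$ to $\mathring w$ and its first two derivatives, and adding the wave, we find
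\begin{equation}\label{Apt}
\begin{gathered}
\|w\|_\infty\le Cms^{-1/2},\qquad\|(u,\nabla\rho,\nabla\theta)\|_\infty\le C\beta s^{-1/2},\qquad\|\nabla u\|_{H^2}\le C\beta s^{-3/4},\\
\|\nabla(w,u)\|_\infty\le Cms^{-3/4},\qquad\|g\nabla^2(w,u)\|\le Cms^{-3/4}\|g\|_{H^1}.
\end{gathered}
\end{equation}
In particular \eqref{equiv} holds on $[s_0,T]$. Finally, Moser's inequality gives
\begin{equation}\label{Acons}
\|(U-\bar U,\mathcal W)\|\le Cms^{-1/4},\qquad\|\nabla(U-\bar U,\mathcal W)\|_{H^2}\le Cms^{-3/4}.
\end{equation}

\begin{Prop}[A priori estimates]\label{apriori}
Assume \eqref{H1}, \eqref{H2} and \eqref{A}, with $\beta$ small. Then $\mathcal N\le C\sqrt\beta\,m$ on $[s_0,T]$, and \eqref{nz} holds there.
\end{Prop}

\subsubsection*{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}
By \eqref{init} and \eqref{equiv}, $\mathcal N(s_0)\le C\beta m$. Choose $\eta_0,\delta_0,\e_0$ so that $C\sqrt\beta\le\frac12$. Propositions~\ref{local} and~\ref{apriori} and the continuity of $\mathcal N$ show that the solution is global and satisfies \eqref{A} and \eqref{nz} for all times. By \eqref{scale}, the bounds \eqref{Acons} are exactly \eqref{decay}. They also give $\|\mathring{\mathcal W}\|_\infty\le Cms^{-1/2}$. More directly, $|\mathcal W|\le C(|w|+|\hu|^2)\le Cms^{-1/2}$ by \eqref{Apt}, which is Corollary~\ref{cor}. \qed

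\medskip
In the rest of the paper the hypotheses of Proposition~\ref{apriori} are in force.

\subsection{The estimate for the zero mode}

Write $\varphi=\rho u-\hr\hu$ and $e_1=(1,0,0)$. By \eqref{NSF} and \eqref{wave}, $\p_s(\mathring U-\bar U)+\p_1\mathring F=0$, where
\[
F=\Big(\varphi_1,\ \ \rho u_1u-\hr\hu_1\hu+(p-1-\hp)e_1-\bS(\psi)e_1,\ \ (E+p)u_1-2\hu_1-\kappa\p_1(\theta-\hT)-(\bS(u)u)_1\Big).
\]
Thus
\[
V^0(y_1,s)=\int_{-\infty}^{y_1}(\mathring U-\bar U)(\cdot,s_0)-\int_{s_0}^s\mathring F(y_1,\cdot)
\]
satisfies $\p_1V^0=\mathring U-\bar U$ and $\p_sV^0=-\mathring F$. Let $X$ be its first component, so that
\begin{equation}\label{X}
\p_1X=\mathring\rho-\hr,\qquad\p_sX=-\mathring\varphi_1 .
\end{equation}

\begin{Lem}\label{zero}
We have $\|w\|\le C\sqrt\beta\,ms^{-1/4}$ and $\|X\|_\infty\le Cm$.
\end{Lem}

\begin{proof}
Let $\cO$ stand for any function with $\|\cO\|\le C\beta ms^{-3/4}$. By \eqref{A}, \eqref{Apt} and \eqref{Acons}, this covers the product of $w$ or $U-\bar U$ with a factor of size $\beta s^{-1/2}$, the product of their gradients with a factor of size $\beta$, and the terms $|\hu|^3$ and $|\hu||\nabla\hu|$.

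\medskip\noindent\emph{Step 1. The linearized equation.}
We have the identities
\[
p=E-\tfrac12\rho|u|^2,\qquad \hr\psi=\varphi-(\rho-\hr)u,\qquad \hr(\theta-\hT)=p-1-\theta(\rho-\hr).
\]
With $\pi_*=\hp+\frac12\hr\hu_1^2$, they give
\begin{gather*}
\rho u_1u-\hr\hu_1\hu=\cO,\qquad p-1-\hp=E-1-\pi_*+\cO,\qquad (E+p)u_1-2\hu_1=2\hT\varphi_1+\cO,\\
\bS(u)u=\cO,\qquad\p_1\psi=\theta_-\p_1\varphi+\cO,\qquad\p_1(\theta-\hT)=\hT\big(\p_1E-\hT\p_1(\rho-\hr)\big)+\cO .
\end{gather*}
Transverse derivatives have zero mean. Therefore
\begin{equation}\label{V0}
\p_sV^0+A\p_1V^0=B\p_1^2V^0+(0,\pi_*e_1,0)+\cO,
\end{equation}
where
\[
A(\Phi,\Psi,W)=(\Psi_1,\ We_1,\ 2\hT\Psi_1),\qquad
B(\Phi,\Psi,W)=\big(0,\ \theta_-(\nu\Psi_1,\mu\Psi_2,\mu\Psi_3),\ \kappa\hT(W-\hT\Phi)\big).
\]

\medskip\noindent\emph{Step 2. Removing the mass and the residual.}
Let $V^1=\int_{-\infty}^{y_1}(\tilde U-\bar U)$. By \eqref{tildeU}, $\|V^1\|_\infty\le C\beta m$ and $\p_1^2V^1=\cO$. We claim that $(\p_s+A\p_1)V^1=\cO$. The three parts of \eqref{ansatz} contribute to this expression, respectively,
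\begin{gather*}
-\int_0^a\big(\p_s\bar U+A(y_1,s)\p_1\bar U\big)(y_1-\sigma,s)\,d\sigma,\\
\sum_\pm a_\pm\big(r_\pm\p_1G+G\,(A-c_\pm)r_\pm\big)\qquad\text{and}\qquad(0,0,a_2,a_3,0)\,\p_1G,
\end{gather*}
where $G$ is evaluated at $y_1-c_\pm s$ in the second expression. The first integrand equals $(0,\p_s(\hr\hu),2\hT\p_1(\hr\hu_1))$, which has norm at most $C\delta s^{-3/4}$. Next, $\|\p_1G\|\le Cs^{-3/4}$. Finally $|(A-c_\pm)r_\pm|\le C|\hT-\theta_\pm|$, and $\|(\hT-\theta_\pm)G(\cdot-c_\pm s,s)\|\le Ce^{-cs}$ by \eqref{gauss}. The claim now follows from \eqref{tildeU}.

The residual $\pi_*$ is not $\cO$. Write $\pi_*=s^{-1}\Pi'(y_1/\sqrt s)$ with $\Pi(-\infty)=0$, and put
\[
P=s^{-1/2}\Big(\Pi\Big(\frac{y_1}{\sqrt s}\Big)-\Pi\Big(\frac{y_1}{s}\Big)\Big).
\]
The second term makes $P$ decay at $+\infty$: we have $|P|\le C\delta s^{-1/2}e^{-cy_1^2/s^2}$. Differentiation gives
\[
\|P\|\le C\delta,\qquad\|\p_1P\|\le C\delta s^{-3/4},\qquad\|\p_1P-\pi_*\|+\|\p_sP\|+\|\p_1^2P\|\le C\delta s^{-1}\le C\beta ms^{-3/4}.
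\]
Hence $V=(\Phi,\Psi,W):=V^0-V^1-(0,0,P)$ satisfies \eqref{V0} without the term $\pi_*$. By \eqref{H1}, \eqref{tildeU} and \eqref{Acons},
\[
\|V(s_0)\|\le\sqrt\eta+C\delta\le C\beta ms_0^{1/4},\qquad\|\p_1V\|\le Cms^{-1/4},\qquad\|\p_1^2V\|\le Cms^{-3/4}.
\]

\medskip\noindent\emph{Step 3. The energy.}
With $Z=W-\hT\Phi$, the system for $V$ becomes
\begin{gather*}
\p_s\Phi+\p_1\Psi_1=\cO,\qquad
\p_s\Psi+\p_1We_1=\theta_-\p_1^2(\nu\Psi_1,\mu\Psi_2,\mu\Psi_3)+\cO,\\
\hr\,\p_sZ+\p_1\Psi_1=\kappa\p_1^2Z+(\kappa\p_1^2\hT-\hr\,\p_s\hT)\Phi+\cO .
\end{gather*}
Multiply these equations by $\hT\Phi$, $\Psi$ and $Z$. The first-order terms add up to $\p_1(\Psi_1W)$, and the viscous terms are dissipative. So $\mathcal Q=\int(\hT\Phi^2+|\Psi|^2+\hr Z^2)\,dy_1\approx\|V\|^2$ obeys
\[
\mathcal Q'\le C\delta s^{-1}\mathcal Q+C\beta ms^{-3/4}\mathcal Q^{1/2}\le\frac{\mathcal Q}{3s}+C\beta^2m^2s^{-1/2}.
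\]
Integrating $(s^{-1/3}\mathcal Q)'$ yields $\|V\|\le C\beta ms^{1/4}$. Consequently
\[
\|\p_1V\|^2\le\|V\|\|\p_1^2V\|\le C\beta m^2s^{-1/2},\qquad\|V\|_\infty^2\le\|V\|\|\p_1V\|\le Cm^2 .
\]
The second bound controls $X$. The first gives $\|\mathring U-\bar U\|\le C\sqrt\beta\,ms^{-1/4}$. This controls $w$, because $|w|\le C(|U-\bar U|+|\hu|^2)$ and $\|U_{\neq}\|\le C\|w_{\neq}\|\le Cms^{-5}$.
\end{proof}

\subsection{Estimates for the derivatives}

In the next lemma only, $z=(\phi,\psi,\zeta)$ is an arbitrary triple and $q=\phi+\zeta$. Define
\[
H(z)=\tfrac12\big(\ip{\hT\nabla\phi}{\nabla\phi}+\|\nabla\psi\|^2+\ip{\hT\nabla\zeta}{\nabla\zeta}\big),\qquad J(z)=\ip{\psi}{\nabla q}.
\]

\begin{Lem}\label{lin}
Let $z\in C_sH^1$ with $(\psi,\zeta)\in L^2_sH^2$, and let $\cL z=f=(f_1,f_2,f_3)\in L^2_s(H^1\times L^2\times L^2)$. Then
\begin{align}
H'+c\|\nabla^2(\psi,\zeta)\|^2&\le\ip{\hT\nabla\phi}{\nabla f_1}+C\|f\|^2+C\beta s^{-1/2}\|\nabla q_{\neq}\|\|\nabla\psi\|+C(\beta s^{-1}+\|\nabla u\|_\infty)\|\nabla z\|^2,\label{Hest}\\
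J'+c\|\nabla q\|^2&\le C\big(\|\nabla\psi\|^2+\|\nabla^2(\psi,\zeta)\|^2+\|f\|^2+\beta s^{-1}\|\nabla z\|^2\big).\label{Jest}
\end{align}
\end{Lem}

\begin{proof}
Test the three equations with $-\dv(\hT\nabla\phi)$, $-\Delta\psi$ and $-\dv(\hT\nabla\zeta)$. As usual, this is justified for the transport equation by Friedrichs mollifiers. The transport term and the time derivative of the weight contribute at most the last term of \eqref{Hest}, since $|\p_s\hT|+|u||\nabla\hT|\le C\beta s^{-1}$. The viscous terms give
\[
\ip{\hT L\psi}{\Delta\psi}+\kappa\|\dv(\hT\nabla\zeta)\|^2\ge c\|\nabla^2(\psi,\zeta)\|^2-C\beta s^{-1}\|\nabla\zeta\|^2,
\]
because $|\hT-\theta_-|\le\delta$ and $\ip{L\psi}{\Delta\psi}\ge\mu\|\nabla^2\psi\|^2$. The remaining terms on the left add up to
\[
\ip{\hT\nabla q}{\nabla\dv\psi-\Delta\psi}=\ip{\hT\nabla q}{\curl\curl\psi}=\ip{\nabla\hT\times\nabla q_{\neq}}{\curl\psi},
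\]
since $\nabla\hT$ and $\nabla\mathring q$ are parallel. Young's inequality for $f_2$ and $f_3$ completes \eqref{Hest}. For \eqref{Jest}, insert the equations into $J'=\ip{\p_s\psi}{\nabla q}-\ip{\dv\psi}{\p_sq}$. The first product contains $-\ip{\hT\nabla q}{\nabla q}$, and Young's inequality bounds all other terms.
\end{proof}

We now remove the linear terms on the right of \eqref{pert}. With $X$ as in \eqref{X}, set
\[
k=X\p_1\hT,\qquad w^*=(\phi^*,\psi,\zeta^*)=(\phi+k,\ \psi,\ \zeta-k-\hp),\qquad q^*=\phi^*+\zeta^*=q-\hp,
\]
and
\[
\cD=\|\nabla^2w^*\|_{H^1}^2+\|\nabla^4(\psi,\zeta^*)\|^2 .
\]
By Lemma~\ref{zero} and \eqref{Acons}, we have $\|X\|_\infty\le Cm$, $\|\p_1X\|\le Cms^{-1/4}$ and $\|\p_1^2X\|_{H^2}\le Cms^{-3/4}$. Leibniz' rule then gives
\begin{equation}\label{kest}
s^{1/4}\|(k,\hp)\|+s^{3/4}\|\p_1(k,\hp)\|+s^{5/4}\|\p_1^2(k,\hp)\|_{H^2}\le C\beta m .
\end{equation}

\begin{Lem}\label{high}
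We have $\|\nabla w\|_{H^2}\le C\sqrt\beta\,ms^{-3/4}$ and $\int_{s_0}^T\cD\,ds\le C\beta^2\e^4$.
\end{Lem}

\begin{proof}
\emph{Step 1. The equation for $w^*$.}
By \eqref{X} and $\varphi=\hr\psi+(\rho-\hr)u$,
\[
R:=\hr\psi_1\p_1\hT+\p_sk=X\p_s\p_1\hT+\p_1\hT\,\big(\hr\psi_{1\neq}-\Do((\rho-\hr)u_1)\big).
\]
The term $\mathring\psi_1\p_1\hT$ has cancelled. By \eqref{pert}, $\cL w^*=f$ with
\[
f_1=R+u_1\p_1k,\qquad f_2=N_2,\qquad f_3=N_3-R-\p_s\hp+\kappa\p_1\big(\hT\p_1(k+\hp)\big).
\]
We claim that
\begin{equation}\label{fest}
\|f_1\|_{H^3}\le C\beta ms^{-5/4},\qquad\|(f_2,f_3)\|_{H^2}\le C\beta\big(ms^{-5/4}+\sqrt\cD\big).
\end{equation}
In $R$, we have $\|X\|_{W^{3,\infty}}\le Cm$ and $\|\p_s\p_1\hT\|_{H^3}\le C\delta s^{-5/4}$. The bracket multiplying $\p_1\hT$ has $H^3$ norm at most $Cms^{-3/4}$, by \eqref{A}, \eqref{Apt} and Moser's inequality. The other terms with $k$ and $\hp$ are bounded by \eqref{kest}, \eqref{Apt} and $\|\p_s\hp\|_{H^2}\le C\delta s^{-7/4}$.

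For $N_2$ and $N_3$, note from \eqref{Apt} that multiplication by $u$, $\nabla\hT$, $e^{-\phi}-1$, $e^{\zeta}-1$ or $e^{-q}-1$ has norm at most $C\beta s^{-1/2}$ on $H^2$. Up to bounded multipliers, the terms of $N_2$ and $N_3$ are of three kinds:
\begin{itemize}
\item such a factor times $\nabla w$ or $\nabla^2(\psi,\zeta)$, with $H^2$ norm at most $C\beta s^{-1/2}(ms^{-3/4}+\sqrt\cD)$;
\item $\psi$ or $e^{-\phi}-1$ times $\nabla\hu$, $\nabla^2\hu$ or $\Delta\hT$, with $H^2$ norm at most $C\delta s^{-1}ms^{-1/4}$;
\item quadratic in $\nabla(u,\zeta)$, with $H^2$ norm at most $C\|\nabla(u,\zeta)\|_\infty\|\nabla(u,\zeta)\|_{H^2}\le C\beta ms^{-3/2}$.
\end{itemize}
This proves \eqref{fest}.

\medskip\noindent\emph{Step 2. The energy.}
For $|\alpha|\le2$, write $\cL\p^\alpha w^*=f^\alpha$. In the commutator $f^\alpha-\p^\alpha f$, at least one derivative falls on $u$ or $\hT$. Its norm in $H^1\times L^2\times L^2$ is therefore at most
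\[
C\beta s^{-1/2}\|\nabla w^*\|_{H^2}+C\|\nabla u\|_{H^2}\|\nabla\phi^*\|_\infty\le C\beta ms^{-5/4}.
\]
Apply Lemma~\ref{lin} to $z=\p^\alpha w^*$. Each term on the right of \eqref{Hest} is at most $C\beta(\cD+m^2s^{-5/2})$:
\begin{itemize}
\item For the terms with $f^\alpha$ this follows from \eqref{fest}. When $\alpha=0$, first integrate by parts in $\ip{\hT\nabla\phi^*}{\nabla f_1}$ and use $\|\dv(\hT\nabla\phi^*)\|\le C(\sqrt\cD+ms^{-5/4})$.
\item The term with $q_{\neq}$ is at most $C\beta\cD$ if $\alpha\ne0$. If $\alpha=0$, use $\|\nabla q_{\neq}\|\le Cms^{-5}$.
\item For the last term use $\|\nabla z\|^2\le Cm^2s^{-3/2}$ and $\|\nabla u\|_\infty\le C\beta s^{-1}+s^{1/4}\sqrt\cD$. The latter follows from \eqref{Anz} and $\|\p_1\mathring\psi\|_\infty\le s^{-1/4}\|\nabla\psi\|+s^{1/4}\|\nabla^2\psi\|$.
\end{itemize}
The inequalities \eqref{Hest} control $\|\nabla^2(\psi,\zeta^*)\|_{H^2}^2$. The inequalities \eqref{Jest} with $\alpha\ne0$ then control $\|\nabla^2q^*\|_{H^1}^2$. So, for a small fixed $\gamma>0$, the functional
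\[
\cH=\sum_{|\alpha|\le2}H(\p^\alpha w^*)+\gamma\sum_{1\le|\alpha|\le2}J(\p^\alpha w^*)\approx\|\nabla w^*\|_{H^2}^2
\]
satisfies
\begin{equation}\label{Hineq}
\cH'+c\cD\le C\beta m^2s^{-5/2}.
\end{equation}
By \eqref{init} and \eqref{kest}, $\cH(s_0)\le C\beta m^2s_0^{-3/2}$. Since $m^2s_0^{-3/2}\le\beta^2\e^4$, integrating \eqref{Hineq} gives the bound on $\int\cD$.

Interpolation gives $\cH\le C\|w^*\|\sqrt\cD+C\cD$. For small $\e$, Lemma~\ref{zero} and \eqref{kest} then yield
\[
2s^{-1}\cH\le c\cD+Cs^{-2}\|w^*\|^2\le c\cD+C\beta m^2s^{-5/2},
\]
with the same $c$ as in \eqref{Hineq}. Hence $(s^2\cH)'\le C\beta m^2s^{-1/2}$, and so $\cH\le C\beta m^2s^{-3/2}$. By \eqref{kest}, the same bound holds for $\|\nabla w\|_{H^2}^2$.
\end{proof}

\subsection{Estimates for the non-zero modes}

We first bound the planar acceleration along vertical lines in the $(y_1,s)$ plane.

\begin{Lem}\label{morawetz}
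The function $b=|\p_1\mathring q^*|+|\p_1^2\mathring\psi|$ satisfies $\int_{s_0}^Tb(y_1,s)^2\,ds\le C\beta^2\e^4$ for every $y_1$.
\end{Lem}

\begin{proof}
The second part of $b$ is covered by Lemma~\ref{high}, since $\|\p_1^2\mathring\psi\|_\infty^2\le C\cD$. Put $Q=\p_1\mathring q^*$ and $M=\p_1\mathring\psi_1$. Averaging and differentiating $\cL w^*=f$ gives
\[
\p_sQ+2\p_1M=\p_1F_1,\qquad\p_sM+\p_1(\hT Q)=\p_1F_2,
\]
where $F_1=\Do\big(f_1+f_3-u\cdot\nabla\phi^*+\kappa\dv(\hT\nabla\zeta^*)\big)$ and $F_2=\Do(f_2+\hT L\psi)_1$. By \eqref{fest}, $\|(F_1,F_2)\|_{H^1}^2\le C(\cD+m^2s^{-5/2})$. Multiplying the equations by $M$ and $Q$, we obtain
\[
\p_s(QM)+\p_1\big(M^2+\tfrac12\hT Q^2-F_1M-F_2Q\big)+\tfrac12Q^2\p_1\hT=-F_1\p_1M-F_2\p_1Q .
\]
If $\hT$ is increasing, integrate this over $(-\infty,y_1)\times(s_0,T)$. If it is decreasing, integrate its negative over $(y_1,\infty)\times(s_0,T)$. In both cases the term with $\p_1\hT$ is nonnegative, and we get
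\[
\int_{s_0}^TQ(y_1,s)^2\,ds\le C\sup_s\|\nabla w^*\|^2+C\int_{s_0}^T\big(\cD+\|(F_1,F_2)\|_{H^1}^2\big)\,ds\le C\beta^2\e^4 .\qedhere
\]
\end{proof}

\begin{Lem}\label{nonzero}
We have $\|\nabla w_{\neq}(s)\|^2\le C\e^{-2}e^{-ct}\|\nabla w_{\neq}(s_0)\|^2$, where $t=\e^2(s-s_0)$.
\end{Lem}

\begin{proof}
By \eqref{poinc}, it suffices to prove this for $[w]$, uniformly in $h$. Define the dissipation $\ell\ge0$ by
\[
\ell^2=\|\nabla[q]\|^2+\|\nabla[\psi]\|^2+\|\nabla^2([\psi],[\zeta])\|^2 .
\]
Poincar\'e's inequality and $\phi=q-\zeta$ give
\begin{equation}\label{P}
\e\|([q],[\psi],\nabla[w])\|+\e^2\|[w]\|\le C\ell .
\end{equation}
By \eqref{Apt}, the solution and its translate satisfy
\begin{equation}\label{C}
|(w,u,\nabla\hT,\nabla\theta)|\le C\beta\e,\qquad|(\nabla w,\nabla u,\nabla^2\hT,\p_s\hT)|\le C\beta\e^2,\qquad\|g\nabla^2(w,u,\theta)\|\le C\beta\e^2\|g\|_{H^1}.
\end{equation}
Differences of products are estimated by \eqref{P}, \eqref{C} and the rule $[fg]=f^h[g]+[f]g$.

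\medskip\noindent\emph{Step 1. The gradient.}
By \eqref{pert}, $\cL[w]=f$, where now
\[
f_1=\hr[\psi_1]\p_1\hT-[\psi]\cdot\nabla\phi^h,\qquad f_2=[N_2],\qquad f_3=[N_3]-\hr[\psi_1]\p_1\hT .
\]
We have $\|\nabla f_1\|\le C\beta\e^2\|[\psi]\|_{H^1}+C\beta\e\|\nabla[\psi]\|\le C\beta\e\ell$. In $N_2$ and $N_3$, when the difference falls on an undifferentiated $w$, the other factor obeys the second or third bound of \eqref{C}. When it falls on a derivative, the other factor obeys the first. Hence
\[
\|f\|\le C\beta\e^2\|[w]\|_{H^1}+C\beta\e\big\|\big([\psi],\nabla[w],\nabla^2[\psi],\nabla^2[\zeta]\big)\big\|\le C\beta\ell .
\]
Lemma~\ref{lin} and \eqref{P} now give, for $H=H([w])$ and $J=J([w])$,
\begin{align}
H'+c\|\nabla^2([\psi],[\zeta])\|^2&\le C\beta\ell^2,\label{n1}\\
J'+c\|\nabla[q]\|^2&\le C\|\nabla[\psi]\|^2+C\|\nabla^2([\psi],[\zeta])\|^2+C\beta\ell^2 .\label{n2}
\end{align}
The third equation of $\cL[w]=f$ also shows that $\|\p_s[\zeta]\|\le C\ell$. It remains to control $\|\nabla[\psi]\|^2$.

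\medskip\noindent\emph{Step 2. The acoustic energy.}
Let $v=[\psi]-\frac\kappa2\nabla[\theta]$ and $\ell_1=\|\nabla^2[\zeta]\|+\beta\ell$. From $\theta=\hT e^\zeta$ we get $\|\nabla[\theta]\|\le C\|\nabla[\zeta]\|$ and $\|\nabla^2[\theta]\|\le C\ell_1$. In particular $\e\|v\|\le C\ell$. Using also $\p_s\theta=-\theta\dv u-u\cdot\nabla\theta+\rho^{-1}(\kappa\Delta\theta+\bS(u):\nabla u)$, we find
\begin{equation}\label{vest}
\|\nabla v-\nabla[\psi]\|+\|\dv(\hr v)-\hr\dv[\psi]\|+\|\p_s[\theta]+\hT\dv[\psi]\|\le C\ell_1 .
\end{equation}
By \eqref{prim} and \eqref{pert},
\[
\p_s[q]+2\dv v=[N_0],\qquad\hr\,\p_sv+\nabla[q]=L[\psi]-\tfrac\kappa2\hr\nabla\p_s[\theta]+\hr[N_2],
\]
where $N_0=-u\cdot\nabla q+\kappa(e^{-q}-1)\Delta\theta+e^{-q}\,\bS(u):\nabla u$. The only undifferentiated unknowns in $N_0$ are $q$ and $u$, so
\[
\|[N_0]\|\le C\beta\e^2\|([q],[\psi])\|_{H^1}+C\beta\e\|(\nabla[q],\nabla[\psi],\nabla^2[\theta])\|\le C\beta\e\ell .
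\]
For $I=\frac14\|[q]\|^2+\frac12\ip{\hr v}{v}$, the first-order terms cancel:
\[
I'=\ip{L[\psi]}{v}+\tfrac\kappa2\ip{\p_s[\theta]}{\dv(\hr v)}+\tfrac12\ip{[N_0]}{[q]}+\tfrac12\ip{v\,\p_s\hr}{v}+\ip{\hr[N_2]}{v}.
\]
By \eqref{vest}, the first two terms add up to at most $-\mu\|\nabla[\psi]\|^2-\frac\kappa2\|\dv[\psi]\|^2+C\ell_1(\|\nabla[\psi]\|+\ell_1)$. The next two are at most $C\beta\ell^2$. Thus
\begin{equation}\label{n3}
I'+\tfrac\mu2\|\nabla[\psi]\|^2\le C\|\nabla^2[\zeta]\|^2+C\beta\ell^2+C\e^{-1}\ell\,\|[N_2]\| .
\end{equation}

\medskip\noindent\emph{Step 3. The acceleration term.}
Every term of $[N_2]$ has norm at most $C\beta\e\ell$, except possibly $\hT[e^\zeta]\nabla q$ and $\hT[e^{-\phi}]Lu$. In the latter we use $|[\phi]|\le|[q]|+|[\zeta]|$, and the part with $[q]$ is again at most $C\beta\e\ell$. Next write
\[
\nabla q=\nabla\mathring q^*+\nabla\hp+\nabla q_{\neq},\qquad Lu=L\mathring\psi+L\hu+L\psi_{\neq}.
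\]
By \eqref{Anz} and the bounds on the wave, the last two terms of each sum contribute at most $C\beta\e^3\|[\zeta]\|_{H^1}\le C\beta\e\ell$. Therefore
\begin{equation}\label{n4}
\|[N_2]\|\le C\beta\e\ell+C\|b[\zeta]\| .
\end{equation}
Introduce
\[
K=\ip{\Lambda[\zeta]}{[\zeta]},\qquad\Lambda(y_1,s)=\beta^{-1}\e^{-2}\int_s^Tb(y_1,\sigma)^2\,d\sigma .
\]
Lemma~\ref{morawetz} gives $0\le\Lambda\le C\beta\e^2$. Hence $0\le K\le C\beta\|\nabla[\zeta]\|^2$, and
\[
K'+\beta^{-1}\e^{-2}\|b[\zeta]\|^2=2\ip{\Lambda[\zeta]}{\p_s[\zeta]}\le C\beta\ell^2 .
\]
Adding this to \eqref{n3}, and using \eqref{n4} and Young's inequality, we arrive at
\begin{equation}\label{n5}
(I+K)'+\tfrac\mu2\|\nabla[\psi]\|^2\le C\|\nabla^2[\zeta]\|^2+C\beta\ell^2 .
\end{equation}

\medskip\noindent\emph{Step 4. Decay.}
Let $\mathcal E=H+\gamma_1(I+K)+\gamma_2J$. Fix $\gamma_1$ small, and then $\gamma_2$ much smaller. For small $\beta$, the inequalities \eqref{n1}, \eqref{n2} and \eqref{n5} give $\mathcal E'+c\ell^2\le0$. Moreover $\mathcal E\approx\|\nabla[w]\|^2+\|([q],[\psi])\|^2$, because $\|v-[\psi]\|\le C\|\nabla[\zeta]\|$. By \eqref{poinc} and \eqref{P},
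\[
c\|\nabla[w]\|^2\le\mathcal E\le C\e^{-2}\min\{\ell^2,\|\nabla[w]\|^2\}.
\]
Thus $\mathcal E'+c\e^2\mathcal E\le0$, and the lemma follows.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{apriori}}
Lemmas~\ref{zero} and~\ref{high} bound the first two terms of $\mathcal N$ by $C\sqrt\beta\,m$. Lemma~\ref{nonzero} and \eqref{equiv} give \eqref{nz}. Finally, by \eqref{equiv}, \eqref{nz} and \eqref{init},
\[
s^5\|w_{\neq}\|_{H^1}\le C\e^{-10}(1+t)^5\cdot\e^{-3/2}e^{-ct}\cdot m\e^{12}\le C\sqrt\e\,m\le C\sqrt\beta\,m .
\]
This proves the proposition, and with it Theorem~\ref{main}. \qed

\end{document}
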